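\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{The height of random binary unlabelled trees,\\
without leaving the disc of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central and local theta limit laws of Broutin and
Flajolet for the height of a uniform non-plane unlabelled binary tree. One
linear recurrence, controlled by the triangle inequality, approximates the
generating function of tall trees on the whole closed disc of convergence. Both
laws follow by dominated convergence on the boundary circle. The same
approximation gives moderate deviations, large deviations and moments.
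\end{abstract}

\section{Introduction}

The trees of this note are rooted, each node has either two children or none,
and two trees are identified when they differ only by exchanges of siblings.
The \emph{size} of a tree is its number of leaves, and its \emph{height} is the
largest number of edges between the root and a leaf. We are interested in the
height $H_n$ of a tree drawn uniformly among those of size~$n$.

When siblings can be told apart, the study of height goes back to R\'enyi and
Szekeres~\cite{ReSz} and to de Bruijn, Knuth and Rice~\cite{BKR}. Flajolet and
Odlyzko~\cite{FO} treated simple varieties of trees by iterating generating
functions in the complex plane, and a local law was added in~\cite{FGOR}. For
the branching process approach to size and height, see Kolchin~\cite{Ko} and
Kesten and Pittel~\cite{KePi}.

Unlabelled non-plane trees, first counted by P\'olya~\cite{Po} and
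Otter~\cite{Ot}, have symmetries that perturb the iteration. Broutin and
Flajolet~\cite{BF08,BF12} overcame this and proved that $H_n/\sqrt n$ obeys a
theta law, both centrally and locally. Drmota and Gittenberger~\cite{DG} dealt
with unrestricted degrees by related methods. Most of the work
in~\cite{BF08,BF12} goes into following the iteration \emph{outside} the disc of
convergence, in a ``tube'' and a ``sandclock'', where the moduli of the iterates
must be bounded on both sides and their arguments controlled. The central law
also follows from convergence to the continuum random tree, established by
Marckert and Miermont~\cite{MM}, by Haas and Miermont~\cite{HM}, and most
simply by Panagiotou and Stufler~\cite{PS}. The last of these proofs is a
reduction to Aldous's invariance principle~\cite{Al}, and one then needs the law
of the maximum of a Brownian excursion. A scaling limit does not give the local
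law, for which we know no earlier proof than that of~\cite{BF08,BF12}.

We prove both laws (Theorems~\ref{clt} and~\ref{llt}) without continuing the
iteration beyond the disc. The recurrence~\eqref{rec} and the shape of the
approximation~\eqref{main2} come from~\cite{BF08,FO}, where the approximation is
found by the classical device of taking reciprocals~\cite{dB}. Integration on
the circle of convergence is the usual Fourier route to a local limit theorem.
What we add is the observation that, once denominators are cleared, the error of
the approximation obeys the \emph{same linear recurrence} as the function being
approximated. Positivity of coefficients then bounds both at once. The only
outside facts used are textbook ones: Darboux's estimate, one Laplace transform,
and Jacobi's theta identity. Theorems~\ref{mod}--\ref{mom} recover the remaining
results of~\cite{BF08}; they play no part in the proof of the two limit laws.

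\section{Trees and generating functions}\label{sec:gf}

Throughout, $K$ and $c$ are positive constants that may change from line to
line, and $\sqrt{\phantom{x}}$ is the principal square root. A function written
without its argument is evaluated at~$z$.

\medskip\noindent\emph{Tree enumeration.}
Let $y_n$ count the trees of size $n$, and let
$y(z)=\sum_n y_nz^n=z+z^2+z^3+2z^4+\cdots$ have radius of convergence~$\rho$.
Removing the root of a tree of size at least two leaves an unordered pair of
trees, so that
\begin{equation}\label{fe}
y(z)=z+\tfrac12y(z)^2+\tfrac12y(z^2).
\end{equation}
We include the standard derivation of Otter's estimates.

\begin{lemma}[Otter's estimates]\label{otter}
One has $0<\rho<1/2$ and $y(\rho)=1$. Put
$\lambda=\sqrt{2\rho+2\rho^2y'(\rho^2)}$. Uniformly for $|z|\le\rho$,
\begin{equation}\label{sing}
1-y(z)=\lambda\sqrt{1-z/\rho}+O(|1-z/\rho|),\qquad
1-|y(z)|\ge c\,|1-z/\rho|^{1/2}.
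\end{equation}
Moreover,
\begin{equation}\label{yn}
\rho^ny_n=\frac{\lambda}{2\sqrt\pi}\,n^{-3/2}\bigl(1+O(1/n)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with plane trees gives $y_n\le4^n$, so $\rho>0$. With
$\phi(z)=2z+y(z^2)$, equation~\eqref{fe} reads $(1-y)^2=1-\phi$. Letting $z$
increase to $\rho$ gives $\phi(\rho)\le1$. Hence $\rho<1/2$, and $\phi$ is
analytic in the larger disc $|z|<\sqrt\rho$. At every $z\ne\rho$ with
$|z|\le\rho$ we have $\Re\,\phi(z)<\phi(\rho)$. If $\phi(\rho)$ were less
than~$1$, then $y=1-\sqrt{1-\phi}$ would be analytic in a disc of radius greater
than~$\rho$. So $\phi(\rho)=1$, and $(1-\phi(z))/(1-z/\rho)$ is analytic and
zero-free in such a disc, with value $\rho\phi'(\rho)=\lambda^2$ at~$\rho$. Its
analytic square root $g$ with $g(0)=1$ satisfies $g(\rho)=\lambda$ and
\[
1-y(z)=g(z)\sqrt{1-z/\rho}.
\]
This gives $y(\rho)=1$ and the first part of~\eqref{sing}. It also
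gives~\eqref{yn}, by Darboux's estimate~\cite[Ch.~VI]{FS}: if $f$ is analytic in
a disc of radius greater than~$1$, then
$[z^n]f(z)\sqrt{1-z}=-f(1)n^{-3/2}/(2\sqrt\pi)+O(n^{-5/2})$.

Finally, the ratio $(1-|y|)/|1-z/\rho|^{1/2}$ is continuous on the closed disc
deprived of~$\rho$. It is positive there, because $y(\rho)=1$ and
$|z+z^2|<\rho+\rho^2$. As $z\to\rho$ it is at least $\lambda/\sqrt2+o(1)$,
because $|\arg\sqrt{1-z/\rho}|\le\pi/4$. It is therefore bounded away from zero.
\end{proof}

\noindent\emph{Height.}
Let $b_h(z)$ enumerate the trees of height at most $h$, and let
$e_h(z)=y(z)-b_h(z)=\sum_ne_{h,n}z^n$ enumerate the others. Then $b_0=z$ and
$b_{h+1}=z+\frac12b_h^2+\frac12b_h(z^2)$. Subtracting this from~\eqref{fe} gives
\begin{equation}\label{rec}
e_{h+1}=m_he_h+p_h,\qquad\text{where}\quad
m_h=\frac{y+b_h}2=y-\frac{e_h}2,\quad p_h=\frac{e_h(z^2)}2 .
\end{equation}
We treat~\eqref{rec} as a linear recurrence, with multiplier $m_h$ and forcing
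term $p_h$ (the P\'olya term).

\medskip\noindent\emph{Analysis.}
We have $\Pr(H_n>h)=e_{h,n}/y_n$. Since $y(\rho)$ is finite, the series $e_h$
converges absolutely on the circle $|z|=\rho$, and
\begin{equation}\label{inv}
\rho^ne_{h,n}=\frac1{2\pi n}\int_{-\pi n}^{\pi n}
e_h\bigl(\rho e^{-it/n}\bigr)\,e^{it}\,dt .
\end{equation}
It is thus enough to understand $e_h$ for $|z|\le\rho$.

\medskip\noindent\emph{Plan.}
Section~\ref{sec:disc} bounds the solutions of a linear recurrence with
multipliers $m_h$. Section~\ref{sec:main} applies that bound twice to obtain the
main approximation. Section~\ref{sec:asy} passes to the limit in~\eqref{inv}.

\section{Convergence in the closed disc}\label{sec:disc}

Fix $z$ with $|z|\le\rho$; no constant will depend on~$z$. Set
\[
\eps_h=e_h(\rho),\qquad q=\frac{1+|y|}2,\qquad w_h=q^h\eps_h .
\]
Then $1/2\le q\le1$, $|y|\le q$ and $|e_h|\le\eps_h$. Also $0<\eps_h<1$, and
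$\eps_h\to0$ because the series $y(\rho)$ converges. A tree of height greater
than $h$ has more than $h$ leaves, so
\begin{equation}\label{polya}
|p_h|\le\sum_{n>h}e_{h,n}\rho^{2n}\le\rho^h\eps_h\le(2\rho)^hw_h ,
\end{equation}
where we recall that $2\rho<1$. The next lemma compares the recurrence at $z$
with the recurrence at~$\rho$.

\begin{lemma}[Comparison]\label{comp}
Every sequence $(u_h)_{h\ge0}$ of complex numbers satisfies
\[
\frac{|u_h|}{w_h}\le2|u_0|+4\sum_{j<h}\frac{|u_{j+1}-m_ju_j|}{w_j}.
\]
\end{lemma}

\begin{proof}
At the point $\rho$, recurrence~\eqref{rec} gives
$\eps_{j+1}\ge(1-\eps_j/2)\eps_j$. In particular $w_{j+1}\ge w_j/4$. Since $b_j$
has nonnegative coefficients, $|b_j|\le b_j(\rho)=1-\eps_j$, whence
\[
|m_j|\le q-\frac{\eps_j}2\le q\Bigl(1-\frac{\eps_j}2\Bigr)\le\frac{w_{j+1}}{w_j}.
\]
Therefore $|u_{j+1}|/w_{j+1}\le|u_j|/w_j+4|u_{j+1}-m_ju_j|/w_j$. Sum over $j<h$
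and use $w_0=1-\rho>1/2$.
\end{proof}

\section{Main approximation}\label{sec:main}

\begin{proposition}[Main estimate in the closed disc]\label{main}
For all $|z|\le\rho$ and $h\ge2$,
\begin{align}
|e_h|&\le\frac Kh\,q^h,\label{main1}\\
\bigl|(1-y^h)e_h-2(1-y)y^{h+1}\bigr|&\le K\,|1-y|\,\frac{\log h}h\,q^h.
\label{main2}
\end{align}
\end{proposition}

\begin{proof}
Lemma~\ref{comp} with $u_h=e_h$, together with~\eqref{polya}, gives
\begin{equation}\label{a}
|e_h|\le Kq^h\eps_h.
\end{equation}
Next put $S_h=\sum_{0\le j<h}y^j$ and $D_h=S_he_h-2y^{h+1}$. Using
$S_{h+1}=S_h+y^h$ and $m_h-y=-e_h/2$, we get from~\eqref{rec} the identity
\[
D_{h+1}-m_hD_h=y^hm_he_h+S_{h+1}p_h+2y^{h+1}(m_h-y)
=-\tfrac12y^he_h^2+S_{h+1}p_h .
\]
The right side has modulus at most $w_h\bigl(\eps_h+(h+1)(2\rho)^h\bigr)$, and
$|D_0|\le2$. Lemma~\ref{comp} with $u_h=D_h$ now gives
\begin{equation}\label{b}
|D_h|\le Kq^h\eps_h\Bigl(1+\sum_{j<h}\eps_j\Bigr).
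\end{equation}
Take $z=\rho$ in~\eqref{b}. There $D_h=h\eps_h-2$, and the last factor is $o(h)$
because $\eps_j\to0$. So $h\eps_h-2=o(h\eps_h)$, that is, $\eps_h\sim2/h$.
Inserting this in~\eqref{a} proves~\eqref{main1}. Inserting it in~\eqref{b} and
multiplying by $|1-y|$ proves~\eqref{main2}.
\end{proof}

The factor $q^h$ is what will make the integrals converge: by~\eqref{sing},
\begin{equation}\label{q}
q\le\exp\bigl(-c\,|1-z/\rho|^{1/2}\bigr)\qquad(|z|\le\rho).
\end{equation}

\section{Asymptotic analysis and distribution estimates}\label{sec:asy}

For $X>0$, the tail and the density of the theta law are
\[
\Theta(X)=\sum_{k\ge1}(k^2X^2-2)e^{-k^2X^2/4},\qquad
\vartheta(X)=-\Theta'(X)=\frac1{2X}\sum_{k\ge1}(k^4X^4-6k^2X^2)e^{-k^2X^2/4}.
\]
They enter through two Fourier integrals. For real $t\ne0$, write $s=\sqrt{it}$,
so that $\Re s=\sqrt{|t|/2}$, and set
\[
F(X,t)=\frac{2s}{e^{Xs}-1},\qquad G(X,t)=-\partial_XF=sF+\tfrac12F^2 .
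\]

\begin{lemma}[The theta integrals]\label{theta}
For every $X>0$, one has $\vartheta(X)>0$ and
\[
\frac1{2\pi}\int_\R F(X,t)e^{it}\,dt=\frac{\Theta(X)}{2\sqrt\pi},\qquad
\frac1{2\pi}\int_\R G(X,t)e^{it}\,dt=\frac{\vartheta(X)}{2\sqrt\pi}.
\]
\end{lemma}

\begin{proof}
For $a>0$, the L\'evy density $\frac a{2\sqrt\pi}u^{-3/2}e^{-a^2/(4u)}$ on $u>0$
has Laplace transform $e^{-a\sqrt p}$ for $\Re p\ge0$ \cite[\S XIII.3]{Fe}.
Fourier inversion at $u=1$, followed by differentiation in~$a$, gives
\[
\frac1{2\pi}\int_\R e^{-as}e^{it}\,dt=\frac{a\,e^{-a^2/4}}{2\sqrt\pi},\qquad
\frac1{2\pi}\int_\R2s\,e^{-as}e^{it}\,dt=\frac{(a^2-2)e^{-a^2/4}}{2\sqrt\pi}.
\]
Summing over $a=kX$, $k\ge1$, yields the first formula, and differentiating it
in $X$ yields the second. These operations are legitimate because
$\sum_k|s\,e^{-kXs}|$ and $|G|$ are $O(e^{-c\sqrt{|t|}})$, locally uniformly
in~$X$.

When $X^2>6$, every term of $\vartheta(X)$ is positive. For smaller $X$,
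differentiate Jacobi's identity
$X\sum_{k\in\mathbb Z}e^{-k^2X^2/4}=2\sqrt\pi\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/X^2}$
to get
\begin{equation}\label{jacobi}
1-\Theta(X)=32\pi^{5/2}\sum_{k\ge1}k^2X^{-3}e^{-4\pi^2k^2/X^2}.
\end{equation}
Every term here has a positive derivative when $X^2<8\pi^2/3$, and
$8\pi^2/3>6$.
\end{proof}

\begin{theorem}[Limit law of height]\label{clt}
For every $x>0$,
\[
\lim_{n\to\infty}\Pr(H_n\ge x\sqrt n)=\Theta(\lambda x)
=\sum_{k\ge1}(k^2\lambda^2x^2-2)e^{-k^2\lambda^2x^2/4}.
\]
\end{theorem}

\begin{proof}
Let $h=h(n)$ be any integers with $\lambda h/\sqrt n\to X\in(0,\infty)$, and put
$z=\rho e^{-it/n}$. For fixed $t\ne0$, the expansion~\eqref{sing} gives
$\sqrt n\,(1-y)/\lambda\to s$, hence $y^h\to e^{-Xs}\ne1$.
Multiplying~\eqref{main2} by $\sqrt n/\lambda$, we find
\begin{equation}\label{pt}
\sqrt n\,e_h/\lambda\longrightarrow F(X,t).
\end{equation}
For $|t|\le\pi n$ we have $2|t|/(\pi n)\le|1-z/\rho|\le|t|/n$. So~\eqref{q}
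and~\eqref{main1} give, for all large $n$,
\begin{equation}\label{dom}
q^h\le e^{-c\sqrt{|t|}},\qquad \sqrt n\,|e_h|\le Ke^{-c\sqrt{|t|}},
\end{equation}
with constants depending only on~$X$. By dominated convergence in~\eqref{inv}
and Lemma~\ref{theta},
\[
n^{3/2}\rho^ne_{h,n}\longrightarrow\frac{\lambda}{2\sqrt\pi}\,\Theta(X).
\]
In view of~\eqref{yn}, this says that $\Pr(H_n>h)\to\Theta(X)$. Take
$h=\lceil x\sqrt n\rceil-1$.
\end{proof}

\begin{theorem}[Local limit law of height]\label{llt}
Uniformly for $x$ in a compact subset of $(0,\infty)$ such that $x\sqrt n$ is an
integer,
\[
\Pr(H_n=x\sqrt n)\sim\frac{\lambda}{\sqrt n}\,\vartheta(\lambda x)
=\frac1{2x\sqrt n}\sum_{k\ge1}
(k^4\lambda^4x^4-6k^2\lambda^2x^2)e^{-k^2\lambda^2x^2/4}.
\]
\end{theorem}

\begin{proof}
Keep $h$, $X$ and $z$ as above. By~\eqref{rec}, the trees of height exactly
$h+1$ have generating function
\begin{equation}\label{diff}
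e_h-e_{h+1}=(1-y)e_h+\tfrac12e_h^2-p_h .
\end{equation}
We have $n|p_h|\le n(2\rho)^hq^h$ by~\eqref{polya}, where $n(2\rho)^h\to0$, and
$\sqrt n\,|1-y|\le K\sqrt{|t|}$ by~\eqref{sing}. Hence~\eqref{pt}
and~\eqref{dom} show that $n(e_h-e_{h+1})/\lambda^2$ converges pointwise to
$sF+F^2/2=G$ and is dominated by $K(1+\sqrt{|t|})e^{-c\sqrt{|t|}}$. As before,
\eqref{inv}, Lemma~\ref{theta} and~\eqref{yn} give
\[
\sqrt n\;\Pr(H_n=h+1)\longrightarrow\lambda\,\vartheta(X).
\]
This holds whenever $\lambda h/\sqrt n\to X$, along subsequences of $n$ as well.
Since $\vartheta$ is continuous and positive, the stated uniform equivalence
follows by compactness.
\end{proof}

This completes the proof of the two limit laws. The remaining results
of~\cite{BF08} are further consequences of Proposition~\ref{main}. The first
comes from keeping track of the errors above.

\begin{theorem}[Moderate deviations]\label{mod}
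Fix $A>0$. Uniformly for $x\ge A/\sqrt{\log n}$,
\[
\Pr(H_n\ge x\sqrt n)=\Theta(\lambda x)+O\Bigl(\frac{\log^4n}{\sqrt n}\Bigr),
\qquad
\sqrt n\;\Pr(H_n=x\sqrt n)=\lambda\vartheta(\lambda x)
+O\Bigl(\frac{\log^4n}{\sqrt n}\Bigr),
\]
where $x\sqrt n$ is an integer in the second formula. Consequently, if
$x\to\infty$ with $x\le A\sqrt{\log n}$ and $A<\sqrt2/\lambda$, then
$\Pr(H_n\ge x\sqrt n)\sim\lambda^2x^2e^{-\lambda^2x^2/4}$.
\end{theorem}

\begin{proof}
Let $h\ge2$, $z=\rho e^{-i\theta}$ with $0<|\theta|\le\pi$, and
$\sigma=\lambda\sqrt{i\theta}$. Write $O^*(u)$ for a quantity of modulus at most
$Kue^{-ch|\sigma|}$. Powers of $h|\sigma|$ can be absorbed in this notation by
decreasing~$c$. By~\eqref{sing} and~\eqref{q}, we have
$y=e^{-\sigma}+O(|\sigma|^2)$, and each of $q$, $|y|$, $|e^{-\sigma}|$ is at
most $e^{-c|\sigma|}$. Thus
$y^h-e^{-h\sigma}=O^*(h|\sigma|^2)=O^*(|\sigma|)$, and Proposition~\ref{main}
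gives
\[
(1-e^{-h\sigma})e_h=2\sigma e^{-h\sigma}+O^*\bigl(|\sigma|h^{-1}\log h\bigr).
\]
Put $\wh e_h=2\sigma/(e^{h\sigma}-1)$. From
$|1-e^{-h\sigma}|\ge1-e^{-h|\sigma|/\sqrt2}\ge h|\sigma|/(\sqrt2+h|\sigma|)$ we
obtain $\wh e_h=O^*(1/h)$ for all real $\theta\neq0$. For $|\theta|\le\pi$ we
also obtain, using~\eqref{diff} and~\eqref{polya} in the second formula,
\[
e_h=\wh e_h+O^*(h^{-2}\log h),\qquad
e_h-e_{h+1}=\sigma\wh e_h+\tfrac12\wh e_h^{\,2}+O^*(h^{-3}\log h).
\]
With $X=\lambda h/\sqrt n$, the two main terms are exactly
$\lambda n^{-1/2}F(X,n\theta)$ and $\lambda^2n^{-1}G(X,n\theta)$. Their
integrals over $|\theta|>\pi$ are $O(e^{-ch})$, and a term $O^*(u)$ integrates
in $\theta$ to $O(uh^{-2})$. The functions $\Theta$, $\vartheta$, $\vartheta'$
are bounded on $(0,\infty)$, by their definition and~\eqref{jacobi}.
So~\eqref{inv}, Lemma~\ref{theta} and~\eqref{yn} give
\begin{align*}
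\Pr(H_n>h)&=\Theta(X)+O\bigl(n^{-1}+n^{3/2}h^{-4}\log h\bigr),\\
\sqrt n\;\Pr(H_n=h+1)&=\lambda\vartheta(X)+O\bigl(n^{-1}+n^{2}h^{-5}\log h\bigr).
\end{align*}
Take $h=\lceil x\sqrt n\rceil-1$, so that $X=\lambda x+O(n^{-1/2})$. For the
last assertion, $\Theta(\lambda x)\sim\lambda^2x^2e^{-\lambda^2x^2/4}$ is
eventually larger than $n^{-\lambda^2A^2/4}$, which dominates the error.
\end{proof}

Integrating on a smaller circle gives a sub-Gaussian tail, a bound obtained by
other means in~\cite{PS}. For $x=\xi\sqrt n$ it contains the large deviation
estimate of~\cite{BF08}, with rate $c\,\xi^2$.

\begin{theorem}[Large deviations]\label{large}
For all $n\ge1$ and $x>0$, one has $\Pr(H_n\ge x\sqrt n)\le Ke^{-cx^2}$.
\end{theorem}

\begin{proof}
We may assume $2\le x\le\sqrt n$. Then $h=\lceil x\sqrt n\rceil-1$ satisfies
$\sqrt n\le x\sqrt n/2\le h\le n$. For $z=\rho(1-u)e^{-i\theta}$ with
$0<u\le1/2$ and $|\theta|\le\pi$, we have
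$|1-z/\rho|^2=u^2+4(1-u)\sin^2(\theta/2)$. So~\eqref{q} gives
$q\le\exp(-c_0\sqrt u-c_0\sqrt{|\theta|})$ for some constant $c_0\in(0,1]$.
Cauchy's formula on this circle, \eqref{main1} and $(1-u)^{-n}\le e^{2nu}$ yield
\[
\rho^ne_{h,n}\le Kh^{-3}\exp\bigl(2nu-c_0h\sqrt u\bigr).
\]
For $\sqrt u=c_0h/(4n)$ the right side is at most
$Kn^{-3/2}e^{-c_0^2h^2/(8n)}$. Divide by~\eqref{yn}.
\end{proof}

\begin{theorem}[Moments of height]\label{mom}
As $n\to\infty$,
\[
\mathbb E[H_n]\sim\frac2\lambda\sqrt{\pi n},\qquad
\mathbb E[H_n^r]\sim r(r-1)\zeta(r)\Gamma(r/2)\Bigl(\frac2\lambda\Bigr)^rn^{r/2}
\quad(r>1).
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{clt} and~\ref{large} and dominated convergence,
$n^{-r/2}\,\mathbb E[H_n^r]$ tends to
$\int_0^\infty rx^{r-1}\Theta(\lambda x)\,dx$ for every $r\ge1$. When $r>1$ the
series for $\Theta$ can be integrated term by term, and its $k$th term
contributes $r(r-1)\Gamma(r/2)(2/\lambda)^rk^{-r}$. The integral is continuous
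in~$r$, and $(r-1)\zeta(r)\to1$ as $r\to1$, which settles the case $r=1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} D.~Aldous. The continuum random tree III.
\emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{BF08} N.~Broutin and P.~Flajolet. The height of random binary
unlabelled trees. In \emph{Fifth Colloquium on Mathematics and Computer
Science}, DMTCS Proc. AI, 121--134, 2008. arXiv:0807.2365.

\bibitem{BF12} N.~Broutin and P.~Flajolet. The distribution of height and
diameter in random non-plane binary trees. \emph{Random Structures Algorithms}
41:215--252, 2012. arXiv:1009.1515.

\bibitem{dB} N.~G. de Bruijn. \emph{Asymptotic Methods in Analysis}. Dover,
1981.

\bibitem{BKR} N.~G. de Bruijn, D.~E. Knuth, and S.~O. Rice. The average height
of planted plane trees. In \emph{Graph Theory and Computing}, 15--22. Academic
Press, 1972.

\bibitem{DG} M.~Drmota and B.~Gittenberger. The shape of unlabeled rooted random
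trees. \emph{European J. Combin.} 31:2028--2063, 2010. arXiv:1003.1322.

\bibitem{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, vol.~II, 2nd ed. Wiley, 1971.

\bibitem{FGOR} P.~Flajolet, Z.~Gao, A.~Odlyzko, and B.~Richmond. The
distribution of heights of binary trees and other simple trees.
\emph{Combin. Probab. Comput.} 2:145--156, 1993.

\bibitem{FO} P.~Flajolet and A.~Odlyzko. The average height of binary trees and
other simple trees. \emph{J. Comput. System Sci.} 25:171--213, 1982.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{HM} B.~Haas and G.~Miermont. Scaling limits of Markov branching trees
with applications to Galton--Watson and random unordered trees.
\emph{Ann. Probab.} 40:2589--2666, 2012.

\bibitem{KePi} H.~Kesten and B.~Pittel. A local limit theorem for the number of
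nodes, the height, and the number of final leaves in a critical branching
process tree. \emph{Random Structures Algorithms} 8:243--299, 1996.

\bibitem{Ko} V.~F. Kolchin. Moment of degeneration of a branching process and
height of a random tree. \emph{Math. Notes} 24:954--961, 1978.

\bibitem{MM} J.-F. Marckert and G.~Miermont. The CRT is the scaling limit of
unordered binary trees. \emph{Random Structures Algorithms} 38:467--501, 2011.

\bibitem{Ot} R.~Otter. The number of trees. \emph{Ann. of Math.} 49:583--599,
1948.

\bibitem{PS} K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya
trees. \emph{Probab. Theory Related Fields} 170:801--820, 2018.
arXiv:1502.07180.

\bibitem{Po} G.~P\'olya. Kombinatorische Anzahlbestimmungen f\"ur Gruppen,
Graphen und chemische Verbindungen. \emph{Acta Math.} 68:145--254, 1937.

\bibitem{ReSz} A.~R\'enyi and G.~Szekeres. On the height of trees.
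\emph{J. Austral. Math. Soc.} 7:497--507, 1967.

\end{thebibliography}

\end{document}
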